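\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\uu}{\vect{u}}
\newcommand{\vv}{\vect{v}}
\newcommand{\ww}{\vect{w}}
\newcommand{\di}{\vect{d}}
\newcommand{\hh}{\vect{h}}
\newcommand{\va}{\vect{a}}
\newcommand{\vg}{\vect{g}}
\newcommand{\UU}{\vect{U}}
\newcommand{\WW}{\vect{W}}
\newcommand{\GG}{\vect{G}}
\newcommand{\de}{\vect{\delta}}
\newcommand{\St}{\mathbf{S}}
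\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{\phi_{\rm cr}}
\newcommand{\Ef}{E_{\rm free}}
\newcommand{\Et}{E_{\rm tot}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\ul}{{\rm uloc}}

\begin{document}

\title{\textsc{Two-Phase Complex Fluids with Quadratic Anchoring of Arbitrary Strength: Global Solutions in the Energy Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the diffuse interface model for an emulsion of a polar liquid crystal and a Newtonian fluid in which concentration and polarization interact through a quadratic anchoring energy. Bevilacqua and Giorgini obtained global weak solutions, which are unique and regular in two dimensions, for periodic boundary conditions, bounded initial polarization and sufficiently weak planar anchoring. We remove these restrictions. For planar or homeotropic anchoring of any strength, on the torus or in a bounded domain, every datum of finite energy generates a global weak solution. In two dimensions this solution is unique in the energy class, and for positive times it is strong and separated from the pure phases. In three dimensions we prove eventual regularity, and we show that a classical Navier--Stokes criterion, imposed on the velocity alone, yields regularity and uniqueness for the whole system. The main tool is an infinitesimal form bound for the squared gradient of the concentration, which we derive from the De Giorgi--Nash theory.
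\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020)}: 35B65, 35D30, 35Q35, 76A15, 76D03

\noindent\textbf{Keywords}: liquid-crystalline emulsion, anchoring, weak solutions, uniqueness, De Giorgi--Nash estimates

\tableofcontents

\section{Introduction}

A liquid-crystalline emulsion is a mixture of two immiscible fluids, one of which carries an orientational order. Near the interface the molecules prefer a given angle with it, so that the orientation field and the shape of the droplets act on each other. This effect, called anchoring, produces the elongated droplets observed in simulations \cite{BG,YFLS}. It is most visible when the anchoring energy is at least comparable with the capillary and elastic ones. The purpose of this paper is to give an existence and regularity theory that includes this regime.

\subsection{Mathematical formulation}

The unknowns are the velocity $\uu$, the concentration difference $\phi\in[-1,1]$ and the polarization $\di\in\R^n$. For $\va\in\R^n$ we set
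\[
B(\va)=\beta_1\,\va\otimes\va+\beta_2\big(|\va|^2I-\va\otimes\va\big),\qquad A(\va)=\eps I+B(\va).
\]
The coefficients $\beta_1$ and $\beta_2$ measure planar and homeotropic anchoring. The matrix $B(\va)$ is nonnegative, and $B(\di)\nabla\phi\cdot\nabla\phi=B(\nabla\phi)\di\cdot\di$. The energies, which go back to \cite{CT,YFLS}, are
\begin{gather*}
\Ef(\phi,\di)=\int_\Omega \frac12A(\di)\nabla\phi\cdot\nabla\phi+\frac1\eps\Psi(\phi)+\frac\kappa2|\nabla\di|^2+\frac\alpha4|\di|^4-\frac\alpha2(\phi-\pc)|\di|^2\dd x,\\
\Et(\uu,\phi,\di)=\frac12\int_\Omega|\uu|^2\dd x+\Ef(\phi,\di),
\end{gather*}
where $\Psi$ is the Flory--Huggins potential
\[
\Psi(s)=F(s)-\frac{\Theta_0}2s^2,\qquad F(s)=\frac\Theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\]
Let $D\uu$ be the symmetric gradient and let $\Sigma_{ij}=\partial_i\phi\,(A(\di)\nabla\phi)_j+\kappa\,\partial_i\di\cdot\partial_j\di$. The evolution is governed by
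\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t\uu+(\uu\cdot\nabla)\uu-\diver(\nu(\phi)D\uu)+\nabla p=-\diver\Sigma,\qquad \diver\uu=0,\\
&\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\diver(A(\di)\nabla\phi)+\tfrac1\eps\Psi'(\phi)-\tfrac\alpha2|\di|^2,\\
&\partial_t\di+(\uu\cdot\nabla)\di=-\hh,\qquad \hh=-\kappa\Delta\di+B(\nabla\phi)\di+\alpha|\di|^2\di-\alpha(\phi-\pc)\di .
\end{aligned}\right.
\end{equation}
When $\Omega$ has a boundary, with unit normal $\vect n$, we impose
\begin{equation}\label{bc}
\uu=\vect0,\qquad \partial_{\vect n}\mu=0,\qquad A(\di)\nabla\phi\cdot\vect n=0,\qquad \partial_{\vect n}\di=\vect0\qquad\text{on }\partial\Omega .
\end{equation}
Formally, $\Et$ decreases at the rate
\[
\cD=\int_\Omega\nu(\phi)|D\uu|^2+|\nabla\mu|^2+|\hh|^2\dd x .
\]

System \eqref{sys} couples Model H \cite{Ab,GMT} with a simplified Ericksen--Leslie system \cite{LL}. To our knowledge, the only well-posedness result for it is due to Bevilacqua and Giorgini \cite[Theorem 1.1]{BG}. They take $\Omega=\mathbb T^n$, $\beta_2=0$ and $\di_0\in L^\infty(\Omega)$. With $M_0=\max\{\|\di_0\|_{L^\infty},\sqrt{1-\pc}\}$, they assume
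\begin{equation}\label{small}
\min\{\eps,\kappa\}>C_\Omega\,\beta_1M_0^{3/2},\qquad\text{or, if }n=2,\qquad
\min\{\eps,\kappa\}>C'_\Omega\,\beta_1M_0\frac{(\Et(\uu_0,\phi_0,\di_0)-E_*)^{1/2}}{(\eps\kappa)^{1/4}},
\end{equation}
where $C_\Omega,C'_\Omega$ come from interpolation inequalities and $E_*$ is a lower bound for the energy. Under these hypotheses they prove the existence of global weak solutions and, for $n=2$, uniqueness and the persistence of regularity. Condition \eqref{small} is used in all three statements. It forces $\beta_1$ to vanish with the interface width, whereas the simulations in the same paper take $\beta_1=10\eps=10\kappa$.

\subsection{Main results}

We make the following assumptions.
\begin{itemize}
\item[(A.1)] $n\in\{2,3\}$, and $\Omega$ is either $\mathbb T^n$ or a bounded smooth domain of $\R^n$.
\item[(A.2)] $\alpha,\eps,\kappa,\Theta,\Theta_0>0$, $\ \beta_1,\beta_2\ge0$ and $\pc\in(-1,1)$. No relation among them is required.
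\item[(A.3)] $\nu\in W^{1,\infty}(\R)$ and $\nu\ge\nu_*>0$.
\item[(A.4)] $\uu_0\in H$ and, for some $m\in(-1,1)$, the pair $(\phi_0,\di_0)$ belongs to
\[
\cX_m=\{(\phi,\di)\in H^1\times H^1:\ |\phi|\le1,\ \overline\phi=m,\ \Ef(\phi,\di)<\infty\}.
\]
\end{itemize}
The solenoidal spaces $H,V$ and the notion of weak solution are introduced in Section \ref{sec:not}. A weak solution is only asked to have bounded energy and finite dissipation. We call it \emph{strong} on an interval $I$ if
\begin{equation}\label{strong}
\begin{aligned}
&\uu\in L^\infty(I;V)\cap L^2_\ul(I;H^2),\qquad \partial_t\uu\in L^2_\ul(I;H),\qquad \phi,\di\in L^\infty(I;H^2),\\
&\mu\in L^\infty(I;H^1),\qquad \partial_t\phi\in L^2_\ul(I;H^1),\qquad \hh,\ \partial_t\di\in L^\infty(I;L^2)\cap L^2_\ul(I;H^1).
\end{aligned}
\end{equation}
The initial datum is called \emph{regular} if $\uu_0\in V$, the functions $\phi_0,\di_0$ belong to $H^2$ and satisfy the last two conditions in \eqref{bc}, and the corresponding chemical potential $\mu_0$ belongs to $H^1$. On the torus this is the class used in \cite{BG}.

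\begin{theorem}\label{MR}
Assume {\rm(A.1)--(A.4)}.
\begin{itemize}
\item[\rm(i)] There is a global weak solution $X=(\uu,\phi,\di)$ with initial datum $(\uu_0,\phi_0,\di_0)$ such that
\begin{equation}\label{EI}
\Et(X(t))+\int_s^t\cD\dd\tau\le\Et(X(s))\qquad\text{for $s=0$ and a.e.\ $s>0$, and all $t\ge s$.}
\end{equation}
\item[\rm(ii)] Every weak solution satisfies $\mu\in L^2_\ul(0,\infty;H^1)$ and, for each $\sigma>0$,
\begin{equation}\label{wreg}
\phi,\di\in L^2_\ul(\sigma,\infty;H^2),\qquad \Psi'(\phi)\in L^2_\ul(\sigma,\infty;L^p),\qquad \partial_t\uu\in L^{4/n}_\ul(\sigma,\infty;V'),
\end{equation}
where $p=6$ if $n=3$ and $p<\infty$ is arbitrary if $n=2$. One may take $\sigma=0$ if $n=2$ or if $\di_0\in L^\infty$. In the latter case $|\di|\le M_0$.
\item[\rm(iii)] If $n=2$, the weak solution is unique, and \eqref{EI} is an equality for all $0\le s\le t$.
\item[\rm(iv)] If $n=2$, the solution is strong on $(\sigma,\infty)$ for each $\sigma>0$. Moreover, for all $p<\infty$,
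\begin{equation}\label{extra}
\partial_t\phi\in L^2(\sigma,\infty;H^1),\qquad \di\in L^2_\ul(\sigma,\infty;W^{2,p}),\qquad \sup_{t\ge\sigma}\|\phi(t)\|_{L^\infty}<1 .
\end{equation}
One may take $\sigma=0$ if the datum is regular.
\end{itemize}
\end{theorem}

For $\phi\equiv m$ and $\di\equiv\vect0$, system \eqref{sys} reduces to the Navier--Stokes equations. The second result shows that in three dimensions a loss of regularity must involve the velocity.

\begin{theorem}\label{MR3}
Assume {\rm(A.1)--(A.4)} with $n=3$.
\begin{itemize}
\item[\rm(i)] Let $T<\infty$. A weak solution with $\uu\in L^4(0,T;V)$ is strong on $(\sigma,T)$ for each $\sigma\in(0,T)$. If $\di_0\in W^{1,6}$, two such solutions with the same datum coincide on $[0,T]$.
\item[\rm(ii)] The solution in Theorem \ref{MR}{\rm(i)} can be chosen strong on $(T_*,\infty)$ for some $T_*<\infty$ and, if the datum is regular, also on $(0,T_0)$ for some $T_0>0$.
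\item[\rm(iii)] Let $\di_0\in L^\infty$. The system without flow, formed by the last two lines of \eqref{sys} with $\uu=\vect0$, has a unique weak solution. It is strong on $(\sigma,\infty)$ for each $\sigma>0$.
\end{itemize}
\end{theorem}

\begin{remark}
If $n=3$ and $\di_0\notin L^\infty$, we do not know whether \eqref{wreg} holds with $\sigma=0$. The assumption $\Theta>0$ is what keeps $\phi$ in $[-1,1]$. The proofs in \cite{BG} use it as well, although $\Theta=0$ is formally allowed there.
\end{remark}

In \cite{BG} the formulas for $\mu$ and $\hh$ are multiplied by $\Delta\phi$ and $\Delta\di$. After integrations by parts that require periodicity, a term of the same order as $\|\Delta\phi\|_{L^2}^2+\|\Delta\di\|_{L^2}^2$ remains, and \eqref{small} serves to absorb it. We use instead that the formula for $\mu$ is a \emph{scalar} elliptic equation for $\phi$, so that $\phi$ has small oscillation at small scales. This leads to
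\begin{equation}\label{idea}
\int_\Omega|\nabla\phi|^2v^2\dd x\le\eta\|\nabla v\|_{L^2}^2+C\big(\eta,\|\di\|_{L^\infty}\big)\big(1+\|\nabla\mu\|_{L^2}\big)^{4/3}\|v\|_{L^2}^2\qquad\text{for every }\eta>0 .
\end{equation}
The free parameter $\eta$ replaces the smallness of the anchoring, and the last coefficient is integrable in time because $4/3<2$. For unbounded $\di_0$ in two dimensions we need two further facts. When $\eta$ is a negative power of $K=2+\|\di\|_{L^\infty}$, the constant in \eqref{idea} is at most $K^{CK}$. Moreover, $K(t)=O(|\ln t|^{1/2})$ as $t\to0$, so this constant is integrable at $t=0$.

Several ingredients come from earlier work. Controlling $|\nabla\phi|^2$ through the oscillation of $\phi$ is a classical device \cite{LU}, and H\"older continuity of the potential plays a similar part in the thermistor problem \cite{LY,YL}. The dependence of the planar H\"older exponent on the ellipticity ratio is due to Piccinini and Spagnolo \cite{PS}. The bound $|\di|\le M_0$ was found in \cite{BG}. The comparison of two solutions in dual norms follows \cite{BG,GMT}, with the pressure estimate of \cite{GGGP}. Our approximation is a decoupled convex splitting scheme in the spirit of \cite{SY}.

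\section{Notation and function spaces}\label{sec:not}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the product of $L^2$. The mean of $f$ is $\overline f$. A function is in $L^p_\ul(I;\cdot)$ if its $L^p$ norms on subintervals of $I$ of length at most one are bounded. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support (with zero mean if $\Omega=\mathbb T^n$). The Stokes operator $\St$ has domain $V_\infty:=V\cap H^2$. For $0\le N<\infty$, $V_N$ is the span of its first $N$ eigenfunctions, and $P_N$ is the orthogonal projection on $V_N$. The inverse of $-\Delta$, with Neumann or periodic conditions, on distributions of zero mean is $\cN$. For $\overline\Phi=0$ we set
\[
\|\Phi\|_*=\|\nabla\cN\Phi\|,\qquad \|(\UU,\Phi,\de)\|_{\mathbb H}^2=\|\nabla\St^{-1}\UU\|^2+\|\Phi\|_*^2+\|\de\|^2 ,
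\]
and we denote by $\mathbb H\subset V'\times(H^1)'\times L^2$ the corresponding Hilbert space. With $q=2n/(n-1)$ we have
\begin{gather}
\|v\|_q^2\le C\|v\|\|v\|_{H^1},\qquad \|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2},\label{GN}\\
\|v\|_r\le C\sqrt r\,\|v\|_{H^1}\qquad(n=2,\ 2\le r<\infty).\label{Tru}
\end{gather}

For $(\phi,\di)\in\cX_m$, $\mu\in H^1$ and $\hh\in L^2$, the constitutive relations are understood as
\begin{align}
(\mu,\zeta)&=(A(\di)\nabla\phi,\nabla\zeta)+\big(\tfrac1\eps\Psi'(\phi)-\tfrac\alpha2|\di|^2,\zeta\big),\label{mu}\\
(\hh,\vect\xi)&=\kappa(\nabla\di,\nabla\vect\xi)+\big(B(\nabla\phi)\di+\alpha|\di|^2\di-\alpha(\phi-\pc)\di,\vect\xi\big)\label{h}
\end{align}
for all $\zeta,\vect\xi\in C^1(\overline\Omega)$. It is part of \eqref{mu} that $|\phi|<1$ a.e.\ and $F'(\phi)\in L^2$. Finite energy implies $A(\di)\nabla\phi,\ B(\nabla\phi)\di\in L^1$. By density, \eqref{h} holds for $\vect\xi\in H^1\cap L^\infty$, and \eqref{mu} holds for $\zeta\in H^1$ if $\di$ is bounded.

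\begin{definition}
Let $0\le N\le\infty$. An \emph{$N$-solution} is a weakly continuous map $X=(\uu,\phi,\di)$ from $[0,\infty)$ to $H\times H^1\times H^1$ with values in $H\times\cX_m$, together with $\mu\in L^2_{\rm loc}([0,\infty);H^1)$ and $\hh\in L^2(0,\infty;L^2)$, such that:
\begin{itemize}
\item $\uu\in L^2(0,\infty;V)$, with $\uu(t)\in V_N$ if $N<\infty$, and $\mathcal E:=\sup_t|\Et(X(t))|+\int_0^\infty\cD\dd t<\infty$;
\item \eqref{mu} and \eqref{h} hold for a.e.\ $t$;
\item for all $\vv\in V_N$ and $\zeta\in H^1$, in the sense of distributions,
\begin{gather}
\dt(\uu,\vv)+((\uu\cdot\nabla)\uu,\vv)+(\nu(\phi)D\uu,D\vv)=(-\phi\nabla\mu+(\nabla\di)^T\hh,\vv),\label{wu}\\
\dt(\phi,\zeta)-(\phi\uu,\nabla\zeta)+(\nabla\mu,\nabla\zeta)=0,\qquad \partial_t\di+(\uu\cdot\nabla)\di=-\hh.\label{wpd}
\end{gather}
\end{itemize}
A \emph{weak solution} is an $\infty$-solution. A weak solution of the system without flow is a $0$-solution.
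\end{definition}

The positive constants $c,C$ depend only on $\Omega$, the parameters, $\nu$, $m$ and a bound for $\mathcal E$, unless stated otherwise. In estimates at a fixed time only a bound for the energy is needed. Dependence on $N$ is always displayed. The letter $K$ denotes a number with $K\ge2+\|\di\|_\infty$. Finally, $\Gamma$ denotes a nondecreasing function, with the same dependencies as $C$ and varying from line to line, such that
\begin{equation}\label{Gamma}
\Gamma(K)\ge1,\qquad\text{and}\qquad \Gamma(K)\le K^{CK}\quad\text{if }n=2 .
\end{equation}

We shall use the following two linear results.

\smallskip\noindent
\textbf{(R1)} \cite{AQ,BW}. Let $A$ be a bounded, symmetric, uniformly positive matrix field whose mean oscillation on the sets $\Omega\cap B_\rho(x)$ is at most $\varpi(\rho)$, where $\varpi(0+)=0$. Let $\phi\in H^1$ and $\vg\in L^6$ satisfy $(A\nabla\phi,\nabla\zeta)=(\vg,\nabla\zeta)$ for all $\zeta\in H^1$. Then $\|\nabla\phi\|_6\le C\|\vg\|_6$, with $C$ depending only on $\Omega$, $\varpi$ and the ellipticity bounds. Taking $\vg=\nabla\cN f$, we get $\|\nabla\phi\|_6\le C\|f\|$ for the solutions of
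\begin{equation}\label{lin}
(A\nabla\phi,\nabla\zeta)=(f,\zeta)\qquad\forall\,\zeta\in H^1 .
\end{equation}

\noindent
\textbf{(R2)} \cite[Chapter 3]{Da}, \cite[Lemma 1.3]{Wi}. For $s>0$ in a bounded interval, the Neumann or periodic heat semigroup $e^{s\Delta}$ has a continuous nonnegative kernel bounded by $Cs^{-n/2}e^{-c|x-y|^2/s}$. It is uniformly bounded on $W^{1,6}$, and
\[
\|e^{s\Delta}g\|_{W^{1,p}}\le Cs^{-\frac12-\frac n2(\frac1r-\frac1p)}\|g\|_r,\qquad 1\le r\le p\le\infty .
\]

\section{Global existence of weak solutions}

The construction uses no second derivatives. Compactness of the gradients comes from the convergence of their norms.

\subsection{The constitutive relations}

\begin{lemma}\label{basic}
Let $(\phi,\di)\in\cX_m$. The constants below depend on this pair only through its $H^1$ norm.
\begin{itemize}
\item[\rm(a)] If \eqref{h} holds, then $\|\di\|_\infty\le C(1+\|\hh\|)$.
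\item[\rm(b)] Let $\di\in L^\infty$ and let \eqref{mu} hold. Set $\tilde\mu=\mu+\frac{\Theta_0}\eps\phi+\frac\alpha2|\di|^2$ and $f=\tilde\mu-\frac1\eps F'(\phi)$. Then $\phi$ solves \eqref{lin} with $A=A(\di)$, and for $2\le p<\infty$
\begin{equation}\label{fest}
\|F'(\phi)\|_p\le\eps\|\tilde\mu\|_p,\qquad \|\mu\|_{H^1}\le C(1+\|\nabla\mu\|),\qquad \|f\|_6+\|f\|^2\le CK^3(1+\|\nabla\mu\|).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho=(1+|\di|^2)^{1/2}$ and take $\vect\xi=\zeta\di/\rho$ in \eqref{h}, with $0\le\zeta\in C^1(\overline\Omega)$. We have $\nabla\di:\nabla\vect\xi\ge\nabla\rho\cdot\nabla\zeta$ and $B(\nabla\phi)\di\cdot\vect\xi\ge0$. Hence
\[
\kappa(\nabla\rho,\nabla\zeta)+(\rho,\zeta)\le(g,\zeta),\qquad g=|\hh|+(1+2\alpha)\rho .
\]
By the weak maximum principle $\rho\le(1-\kappa\Delta)^{-1}g$. The claim follows from $H^2\subset L^\infty$.

(b) For every nondecreasing Lipschitz function $\gamma$ we have $(f,\gamma(\phi))\ge0$, that is,
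\begin{equation}\label{mono}
(F'(\phi),\gamma(\phi))\le\eps(\tilde\mu,\gamma(\phi)).
\end{equation}
Let $\gamma_j$ be $F'$ truncated at the levels $\pm j$. The choice $\gamma=|\gamma_j|^{p-2}\gamma_j$ gives the first bound as $j\to\infty$. Next take $\gamma(s)=s-m$ and use $|F'(s)|\le CF'(s)(s-m)+C$ (see \cite[Proposition A.1]{MZ}). Since $\phi-m$ has zero mean, we get $\|F'(\phi)\|_1\le C(1+\|\nabla\mu\|)$. As $\overline f=0$, this controls $\overline\mu$ and proves the second bound. Finally, $\|f\|_6\le2\|\tilde\mu\|_6\le CK^2(1+\|\nabla\mu\|)$, while $(f,F'(\phi))\ge0$ yields
\[
\|f\|^2\le(f,\tilde\mu)=(A(\di)\nabla\phi,\nabla\tilde\mu)\le CK^2(\|\nabla\mu\|+K).\qedhere
\]
\end{proof}

\begin{lemma}\label{comp}
Let $Q=\Omega\times(0,T)$. Suppose that $\phi_j,\di_j,\hat\di_j$ are bounded in $L^\infty(0,T;H^1)$ and that $(\phi_j,\di_j)$ takes values in $\cX_m$ with uniformly bounded energy. For a.e.\ $t$, let $\hat\di_j(t)\in L^\infty$, let $(\phi_j,\hat\di_j,\mu_j)$ satisfy \eqref{mu}, and let $(\phi_j,\di_j,\hh_j)$ satisfy \eqref{h}. Suppose also that
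\[
\phi_j\to\phi,\quad \di_j\to\di,\quad\hat\di_j\to\di,\quad \hh_j\rightharpoonup\hh\quad\text{in }L^2(Q),\qquad \mu_j\rightharpoonup\mu\quad\text{in }L^2(0,T;H^1).
\]
Then $(\phi,\di,\mu,\hh)$ satisfies \eqref{mu}--\eqref{h} for a.e.\ $t$. Moreover, $(\phi_j,\di_j)\to(\phi,\di)$ in $L^2(0,T;H^1)$ and $\Ef(\phi_j,\di_j)\to\Ef(\phi,\di)$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
We may assume that $\phi_j,\di_j,\hat\di_j$ converge a.e.; by interpolation they converge in $L^4(Q)$. By Lemma \ref{basic}, $\di\in L^2(0,T;L^\infty)$ and $F'(\phi_j)$ is bounded in $L^2(Q)$. Hence $|\phi|<1$ a.e., $F'(\phi_j)\rightharpoonup F'(\phi)$, and the functions $f_j$ of Lemma \ref{basic} converge weakly to $f$ in $L^2(Q)$. Since $A(\hat\di_j)\to A(\di)$ in $L^2(Q)$, we can pass to the limit in \eqref{mu}. Testing by $\phi_j$ and by $\phi$, we find
\[
\int_Q|A(\hat\di_j)^{1/2}\nabla\phi_j|^2=\int_Qf_j\phi_j\longrightarrow\int_Qf\phi=\int_Q|A(\di)^{1/2}\nabla\phi|^2 .
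\]
Thus the weak convergence $A(\hat\di_j)^{1/2}\nabla\phi_j\rightharpoonup A(\di)^{1/2}\nabla\phi$ in $L^2(Q)$ is strong. The matrices $A(\hat\di_j)^{-1/2}$ are uniformly bounded and converge a.e., so $\nabla\phi_j\to\nabla\phi$ in $L^2(Q)$.

It follows that $B(\nabla\phi_j)^{1/2}\to B(\nabla\phi)^{1/2}$ in $L^2(Q)$. The fields $\ww_j=B(\nabla\phi_j)^{1/2}\di_j$ are bounded in $L^2(Q)$, so they converge weakly to $\ww=B(\nabla\phi)^{1/2}\di$. Writing $B(\nabla\phi_j)\di_j=B(\nabla\phi_j)^{1/2}\ww_j$, we can pass to the limit in \eqref{h}. Testing \eqref{h} by $\di_j$ and by $\di$ then gives
\[
\int_Q\kappa|\nabla\di_j|^2+|\ww_j|^2\longrightarrow\int_Q\kappa|\nabla\di|^2+|\ww|^2 .
\]
Therefore $\nabla\di_j$ and $\ww_j$ converge strongly in $L^2(Q)$, which proves the remaining claims.
\end{proof}

\subsection{The semi-Galerkin problem and its limit}

\begin{proposition}\label{gal}
Let $0\le N<\infty$, $\uu_0\in V_N$ and $(\phi_0,\di_0)\in\cX_m$ with $\di_0\in L^\infty$. There is an $N$-solution with this datum which satisfies \eqref{EI}.
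\end{proposition}

\begin{proof}
\textbf{Step 1: Time discretization.} Fix $\tau>0$, and let $X^k=(\uu^k,\phi^k,\di^k)\in V_N\times\cX_m$ be given with $\di^k\in L^\infty$. The functionals
\[
J_1(\phi)=\Ef(\phi,\di^k)+\frac{\Theta_0}{2\eps}\|\phi-\phi^k\|^2,\qquad J_2(\di)=\Ef(\phi^{k+1},\di)+\alpha\|\di-\di^k\|^2,
\]
extended by $+\infty$, are proper, convex and lower semicontinuous on $L^2$. We solve successively
\begin{gather*}
\frac{\phi^{k+1}-\phi^k}\tau+\uu^k\cdot\nabla\phi^k=\Delta\mu^{k+1},\qquad \mu^{k+1}\in\partial J_1(\phi^{k+1}),\\
\frac{\di^{k+1}-\di^k}\tau+(\uu^k\cdot\nabla)\di^k=-\hh^{k+1},\qquad \hh^{k+1}\in\partial J_2(\di^{k+1}),\\
\Big(\frac{\uu^{k+1}-\uu^k}\tau+(\uu^k\cdot\nabla)\uu^{k+1},\vv\Big)+(\nu(\phi^k)D\uu^{k+1},D\vv)=(\vg^{k+1},\vv)\qquad\forall\,\vv\in V_N,
\end{gather*}
where $\vg^{k+1}=-\phi^k\nabla\mu^{k+1}+(\nabla\di^k)^T\hh^{k+1}$.

For the first problem, minimize $J_1(\phi)+\frac1{2\tau}\|\phi-\overline\phi-\phi^k+m+\tau\uu^k\cdot\nabla\phi^k\|_*^2$ under the constraint $\overline\phi=m$. The minimum is a finite convex function of the prescribed mean in $[-1,1]$. Hence there is a Lagrange multiplier, which gives the mean of $\mu^{k+1}$. By \eqref{mono}, or rather by the inequality $(f,\gamma(\phi))\ge0$ for solutions of \eqref{lin} applied to the Yosida approximations $\gamma$ of $F'$, the sum rule \cite[Proposition 2.17, Th\'eor\`eme 4.4]{Br} applies to $J_1$. So \eqref{mu} holds for $\big(\phi^{k+1},\di^k,\mu^{k+1}-\frac{\Theta_0}\eps(\phi^{k+1}-\phi^k)\big)$.

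The second problem is solved by the resolvent of $\partial J_2$. Differentiating $J_2$ in smooth directions gives \eqref{h} for $\big(\phi^{k+1},\di^{k+1},\hh^{k+1}-2\alpha(\di^{k+1}-\di^k)\big)$, and $\di^{k+1}\in L^\infty$ by Lemma \ref{basic}. The third problem is linear and coercive on $V_N$.

\smallskip\noindent
\textbf{Step 2: Energy estimate.} By the definition of subdifferential,
\begin{align*}
\Ef(\phi^{k+1},\di^{k+1})-\Ef(\phi^k,\di^k)&\le(\mu^{k+1},\phi^{k+1}-\phi^k)+(\hh^{k+1},\di^{k+1}-\di^k)\\
&=-\tau\|\nabla\mu^{k+1}\|^2-\tau\|\hh^{k+1}\|^2-\tau(\vg^{k+1},\uu^k).
\end{align*}
Add the third equation with $\vv=\tau\uu^{k+1}$. Let $\cD^{k+1}$ be the dissipation at step $k+1$, with viscosity $\nu(\phi^k)$. Since $\|\vv\|_\infty\le C_N\|\vv\|$ on $V_N$, we obtain
\[
\Et(X^{k+1})-\Et(X^k)+\tau\cD^{k+1}\le\tau(\vg^{k+1},\uu^{k+1}-\uu^k)-\tfrac12\|\uu^{k+1}-\uu^k\|^2\le C_N\tau^2\|\vg^{k+1}\|_1^2 .
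\]
Moreover, $\|\vg^{k+1}\|_1^2\le C(1+\|\nabla\di^k\|^2)\cD^{k+1}$. For small $\tau$, induction on $k$ gives $\Et(X^k)\le\Et(X^0)$ and
\begin{equation}\label{dEI}
\Et(X^{k+1})+\tau(1-C_N\tau)\cD^{k+1}\le\Et(X^k).
\end{equation}

\noindent
\textbf{Step 3: The limit $\tau\to0$.} By \eqref{dEI} and the scheme, the piecewise affine interpolant of $X^k$ is bounded in $L^\infty(0,T;V_N\times H^1\times H^1)$, and its time derivative is bounded in $L^2(0,T;\mathbb H)$. By the Arzel\`a--Ascoli theorem and interpolation, along a subsequence this interpolant and the two piecewise constant ones converge in $L^2$, locally uniformly in $t\ge0$, to the same limit $X$. The interpolants of $\mu^k$ and $\hh^k$ converge weakly in $L^2(0,T;H^1)$ and $L^2(0,T;L^2)$, by \eqref{fest} and \eqref{dEI}. The terms $\frac{\Theta_0}\eps(\phi^{k+1}-\phi^k)$ and $2\alpha(\di^{k+1}-\di^k)$ vanish in the limit.

Lemma \ref{comp} now gives \eqref{mu}--\eqref{h} and the strong $L^2$ convergence of the interpolant of $\nabla\di^{k+1}$, hence of its translate by $\tau$. This suffices to pass to the limit in the scheme and obtain \eqref{wu}--\eqref{wpd}. Along a further subsequence the energies converge at a.e.\ time $s$. At every time $t$ we use the weak lower semicontinuity of $\Et$, whose density is bounded below and convex in the gradients. Summing \eqref{dEI} then yields \eqref{EI}.
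\end{proof}

\begin{proof}[Proof of Theorem \ref{MR} - Existence of weak solutions]
Let $\di_0^N=\di_0\min\{1,N/|\di_0|\}$. By dominated convergence, $\di_0^N\to\di_0$ in $H^1$ and $\Ef(\phi_0,\di_0^N)\to\Ef(\phi_0,\di_0)$. Let $X_N$ be the $N$-solution of Proposition \ref{gal} with datum $(P_N\uu_0,\phi_0,\di_0^N)$. By \eqref{EI}, $\mathcal E$ is bounded uniformly in $N$. The projections $P_N$ are uniformly bounded on $V_\infty\subset L^\infty$. Hence the equations bound $\partial_tX_N$ in $L^2(0,\infty;V_\infty'\times(H^1)'\times L^{3/2})$.

By the Aubin--Lions lemma, a subsequence converges in $L^2(\Omega\times(0,T))$ for all $T$, and weakly in $H\times H^1\times H^1$ at every time. Lemma \ref{comp}, with $\hat\di_j=\di_j$, gives \eqref{mu}--\eqref{h} and the strong convergence of $\nabla\di_N$. We pass to the limit in \eqref{wu}--\eqref{wpd} and in \eqref{EI} as in Step 3. For later use, note that $\Et(X_N(t))\to\Et(X(t))$ for a.e.\ $t$.
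\end{proof}

\section{Second order estimates for arbitrary anchoring}

\subsection{The form bound and the elliptic estimate}

In this subsection $(\phi,\di)\in\cX_m$, $\mu\in H^1$ and $\hh\in L^2$ satisfy \eqref{mu}--\eqref{h}. By Lemma \ref{basic}, $\di$ is bounded. We fix $K\ge2+\|\di\|_\infty$ and take $f$ as in that lemma.

\begin{proposition}\label{form}
There is a nondecreasing function $\Lambda=\Lambda(K)\ge K$, equal to $CK$ if $n=2$, such that
\begin{equation}\label{FB}
\int_\Omega|\nabla\phi|^2v^2\dd x\le\eta\|\nabla v\|^2+\Big(\frac\Lambda\eta\Big)^{\Lambda}(1+\|\nabla\mu\|)^{4/3}\|v\|^2\qquad\forall\,v\in H^1,\ \eta\in(0,1].
\end{equation}
In particular, if $\eta=cK^{-j}$ with $c$ and $j$ fixed, then $(\Lambda/\eta)^\Lambda\le\Gamma(K)$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda(K)$ be as in Lemma \ref{holder}. Given $\omega\in(0,1]$, set
\[
R=c\Big(\frac{\omega}{1+\|f\|_6}\Big)^{2/3},\qquad r=R\Big(\frac\omega{2\lambda}\Big)^{\lambda}.
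\]
If $c$ is small, that lemma gives $|\phi(x)-\phi(y)|\le\omega$ for $|x-y|\le r$. Since $|\phi|\le1$, the function
\[
\psi(x)=\min_{y\in\overline\Omega}\big\{\phi(y)+2|x-y|/r\big\}
\]
satisfies $0\le\phi-\psi\le\omega$ and $|\nabla\psi|\le2/r$. By density it suffices to consider $v\in C^1(\overline\Omega)$. Put $A=A(\di)$ and $I=\int_\Omega v^2A\nabla\phi\cdot\nabla\phi$, and test \eqref{lin} by $(\phi-\psi)v^2$:
\begin{align*}
I&=\int_\Omega v^2A\nabla\phi\cdot\nabla\psi-2\int_\Omega(\phi-\psi)v\,A\nabla\phi\cdot\nabla v+\int_\Omega f(\phi-\psi)v^2\\
&\le CKI^{1/2}\big(r^{-1}\|v\|+\omega\|\nabla v\|\big)+\omega\|f\|_6\|v\|_{12/5}^2 .
\end{align*}
Now $\|v\|_{12/5}^2\le C\|v\|^{3/2}\|v\|_{H^1}^{1/2}$, so Young's inequality gives
\[
\int_\Omega|\nabla\phi|^2v^2\le C_1K^2\omega\|\nabla v\|^2+C\big(K^2r^{-2}+\|f\|_6^{4/3}\big)\|v\|^2,
\qquad r^{-2}=C\omega^{-4/3}\Big(\frac{2\lambda}\omega\Big)^{2\lambda}(1+\|f\|_6)^{4/3},
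\]
with $C_1\ge1$. Choose $\omega=\eta/(C_1K^2)$ and use \eqref{fest}. As $\lambda\ge K\ge2$, we obtain \eqref{FB} with $\Lambda=C\lambda$.
\end{proof}

Let $0<s\le1$. Take $\eta=s^{1/(4\Lambda)}$ in \eqref{FB}, and let $v^2$ be the Gaussian in (R2), so that $\|v\|^2+s\|\nabla v\|^2\le C$. We find
\begin{equation}\label{kato}
\big\|e^{s\Delta}|\nabla\phi|^2\big\|_\infty\le Cs^{-1+\frac1{4\Lambda}}+\Gamma(K)\,s^{-\frac14}(1+\|\nabla\mu\|)^{4/3}.
\end{equation}

\begin{proposition}\label{ell}
The functions $\phi$ and $\di$ belong to $H^2$, and
\begin{equation}\label{H2}
K^8\|\phi\|_{H^2}^2+\|\di\|_{H^2}^2\le C\big(\|\hh\|^2+\|\nabla\mu\|^2\big)+\Gamma(K).
\end{equation}
Furthermore,
\begin{equation}\label{stress}
(-\phi\nabla\mu+(\nabla\di)^T\hh,\vv)=(\Sigma,\nabla\vv)\qquad\forall\,\vv\in V .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Regularity.} By \eqref{h}, $\di$ solves the Neumann or periodic problem $\di-\Delta\di=\GG$, where $|\GG|\le\Gamma(K)(1+|\hh|+|\nabla\phi|^2)$. Testing with eigenfunctions of the Laplacian shows that $\di=\int_0^\infty e^{-s}e^{s\Delta}\GG\dd s$. This integral converges in $C(\overline\Omega)$, by \eqref{kato} and the bound $\|e^{s\Delta}|\hh|\|_\infty\le C(1+s^{-3/4})\|\hh\|$. Thus $A(\di)$ is uniformly continuous, and (R1) gives $\nabla\phi\in L^6$. Then $\GG\in L^2$, whence $\di\in H^2$. Finally, $\phi\in H^2$ by Lemma \ref{linH2}.

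\smallskip\noindent
\textbf{Step 2: The estimate.} Elliptic regularity in \eqref{h} and \eqref{GN} give
\begin{equation}\label{dH2}
\|\di\|_{H^2}^2\le C\big(1+\|\hh\|^2+K^2\|\nabla\phi\|_4^4\big)\le C\big(1+\|\hh\|^2+K^2\|\phi\|_{H^2}^2\big).
\end{equation}
By Lemma \ref{linH2}, \eqref{fest}, and \eqref{FB} applied to the entries of $\nabla\di$,
\begin{align*}
K^8\|\phi\|_{H^2}^2&\le CK^{16}\Big(1+\|f\|^2+\int_\Omega|\nabla\phi|^2|\nabla\di|^2\Big)\\
&\le CK^{16}\eta\|\di\|_{H^2}^2+CK^{19}(\Lambda/\eta)^\Lambda(1+\|\nabla\mu\|)^{4/3}.
\end{align*}
Insert \eqref{dH2} and take $\eta=cK^{-16}$ with $c$ small. The term containing $\|\phi\|_{H^2}$ is absorbed, and
\[
K^8\|\phi\|_{H^2}^2+\|\di\|_{H^2}^2\le C\|\hh\|^2+\Gamma(K)(1+\|\nabla\mu\|)^{4/3}.
\]
Young's inequality yields \eqref{H2}.

The density $e$ of $\Ef$ now belongs to $W^{1,1}$, and the chain rule gives $\nabla e-\diver\Sigma=\mu\nabla\phi+(\nabla\di)^T\hh$. This proves \eqref{stress} for smooth solenoidal test fields, and then on $V$ by density.
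\end{proof}

\subsection{Pointwise bounds for the polarization}

\begin{lemma}\label{max}
Every $N$-solution, $0\le N\le\infty$, satisfies
\begin{equation}\label{dinf}
\|\di(t)\|_\infty\le k+C\min\{t,1\}^{-n/4}\|(|\di_0|-k)_+\|\qquad\text{for all }t>0,\ k\ge\sqrt{1-\pc}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z_k=(|\di|-k)_+$. The gradient of $\va\mapsto\frac12(|\va|-k)_+^2$ is Lipschitz, $\di\in L^\infty(0,\infty;L^6)$ and $\partial_t\di\in L^2(0,\infty;L^{3/2})$. So the chain rule applies, the transport term integrates to zero, and
\[
\frac12\dt\|z_k\|^2=-\big(\hh,z_k\di/|\di|\big)\le-\kappa\|\nabla z_k\|^2 .
\]
Here we used \eqref{h}, Lemma \ref{basic}(a), the sign of $B$, and the inequality $|\di|^2\ge\phi-\pc$ on $\{z_k>0\}$. In particular $\|z_k\|$ is nonincreasing, and it is enough to treat $t\le1$.

We run a De Giorgi iteration, as in \cite{CV}. Given $L>0$, let $k_j=k+L(1-2^{-j})$, $t_j=t(1-2^{-j})$ and $y_j=\|z_{k_j}(t_j)\|^2$. There is $s\in(t_j,t_{j+1})$ such that $\|z_{k_j}(s)\|_{H^1}^2\le C2^jy_j/t$. By the Gagliardo--Nirenberg inequality,
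\[
y_{j+1}\le\|z_{k_{j+1}}(s)\|^2\le\Big(\frac{2^{j+1}}L\Big)^{4/n}\int_\Omega z_{k_j}(s)^{2+4/n}\le\frac{C\,8^j}{tL^{4/n}}\,y_j^{1+2/n}.
\]
Hence $y_j\to0$ if $L>Ct^{-n/4}y_0^{1/2}$, and then $z_{k+L}(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR} - Regularity of weak solutions]
If $\di_0\in L^\infty$, the choice $k=M_0$ in \eqref{dinf} gives $|\di|\le M_0$. In general, $\|(|\di_0|-k)_+\|$ is at most $Ce^{-ck^2}$ for $n=2$, by \eqref{Tru}, and at most $Ck^{-2}$ for $n=3$, since $\di_0\in L^6$. Choosing $k$ accordingly, we find $2+\|\di(t)\|_\infty\le K(t)$, where from now on
\begin{equation}\label{K}
K(t)=\begin{cases}2+M_0&\text{for bounded data},\\ C\sqrt{\ln(e+1/t)}&\text{for general data, }n=2,\\ C(1+t^{-1/4})&\text{for general data, }n=3.\end{cases}
\end{equation}
The same function $K$ serves for all the approximations $X_N$. In the second case \eqref{Gamma} implies $\Gamma(K(t))\le C(1+t^{-1/2})$. Therefore
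\begin{equation}\label{Gint}
\Gamma(K(\cdot))\in L^1_\ul(0,\infty)\qquad\text{if $n=2$ or $\di_0\in L^\infty$},
\end{equation}
and in all cases $\Gamma(K(\cdot))$ is bounded on $(\sigma,\infty)$ for $\sigma>0$. The assertions on $\phi,\di,\mu$ and $\Psi'(\phi)$ now follow from \eqref{H2} and \eqref{fest}.

For $\partial_t\uu$ we use \eqref{stress}, together with $\|\uu\|_4^2\le C\|\nabla\uu\|^{n/2}$ and $\|\Sigma\|^2\le C(K^4\|\phi\|_{H^2}^2+\|\nabla\di\|_4^4)$. By \eqref{GN}, $\|\nabla\di\|_4^4$ is at most $C\|\di\|_{H^2}^2$ if $n=2$, and at most $CK^2\|\di\|_{H^2}^2$ if $n=3$. This proves (ii).
\end{proof}

We record one more consequence. By \eqref{wu}--\eqref{wpd} and \eqref{H2}, every $N$-solution satisfies, for a.e.\ $t$,
\begin{equation}\label{Yup}
\|\partial_tX\|_{\mathbb H}^2\le C\big(1+\|\uu\|_3^2+\|\nabla\di\|_3^2\big)\cD\le C(\Gamma(K)+\cD)\cD .
\end{equation}
Thus $X$ is locally absolutely continuous on $(0,\infty)$ for the norm of $\mathbb H$. By weak continuity and compact embedding, it is continuous in this norm at $t=0$. If $N=\infty$, \eqref{wu} extends to all $\vv\in V$.

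\section{Uniqueness of weak solutions in two dimensions}

We prove a comparison estimate in both dimensions, since it also yields all the regularity statements. The planar case of \eqref{press} below is due to \cite{GGGP}.

\begin{lemma}\label{stokes}
Let $\UU\in V$ and $\WW=\St^{-1}\UU$, and let $\pi$ be the function of zero mean with $-\Delta\WW+\nabla\pi=\UU$. Then
\begin{gather}
\|\nabla\WW\|_q^2+\|\pi\|_q^2\le C\|\nabla\WW\|\|\UU\|,\label{press}\\
(\nu(\phi)D\UU,D\WW)\ge\frac{\nu_*}2\|\UU\|^2-C\int_\Omega|\nabla\phi||\UU|\big(|\nabla\WW|+|\pi|\big)\dd x\qquad\forall\,\phi\in H^2.\label{visc}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $\nabla\WW$ follows from \eqref{GN} and $\|\WW\|_{H^2}\le C\|\UU\|$. On the torus $\pi=0$. Otherwise, let $g$ be smooth with zero mean and let $\psi=\cN g$. Since $\Delta W_i=\partial_j(\partial_jW_i-\partial_iW_j)$,
\[
(\pi,g)=(\nabla\pi,\nabla\psi)=(\Delta\WW,\nabla\psi)=\int_{\partial\Omega}n_j(\partial_jW_i-\partial_iW_j)\partial_i\psi .
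\]
The trace inequalities $\|\nabla\WW\|_{L^2(\partial\Omega)}^2\le C\|\nabla\WW\|\|\UU\|$ and $\|\nabla\psi\|_{L^2(\partial\Omega)}\le C\|\psi\|_{W^{2,q'}}\le C\|g\|_{q'}$ give \eqref{press} by duality. Two integrations by parts show that
\[
(\nu(\phi)D\UU,D\WW)=\tfrac12(\nu(\phi)\UU,\UU)+\tfrac12(\pi,\UU\cdot\nabla\nu(\phi))-(\UU,D\WW\,\nabla\nu(\phi)),
\]
and \eqref{visc} follows.
\end{proof}

Let $X_1,X_2$ be two $N$-solutions with the same $N$ and $m$, and let $K(t)\ge2+\max_i\|\di_i(t)\|_\infty$. We set $(\UU,\Phi,\de)=X_1-X_2$ and
\begin{gather*}
\cH=\|X_1-X_2\|_{\mathbb H}^2,\qquad \cZ=\|\UU\|^2+\|\nabla\Phi\|^2+\|\de\|_{H^1}^2,\\
\cR=\Gamma(K)+\cD_1+\cD_2,\qquad b=\sum_{i=1}^2\big(|\uu_i|+K^2|\nabla\phi_i|+|\nabla\di_i|\big).
\end{gather*}

\begin{proposition}\label{stab}
For a.e.\ $t$ we have $\dt\cH+c\cZ\le\cM\cH$, with any of the following choices:
\begin{itemize}
\item[\rm(a)] $\cM=C\cR\ln\big(e+\min\{\cD_2,1/\cH\}\big)$ if $n=2$;
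\item[\rm(b)] $\cM=C\big(\cR+\|b\|_6^4+\|\nabla\uu_2\|^4\big)$ if $n=3$, and this is at most $C\cR^2$;
\item[\rm(c)] $\cM=C_N\cR$ if $N<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: Concentration and polarization.} Test the differences of \eqref{mu} and \eqref{h} by $\Phi$ and $\de$. We drop the nonnegative terms coming from $F'$, $|\di|^2\di$, $B(\di_1)$ and $B(\nabla\phi_1)$. The remaining anchoring terms are
\[
\big((B(\di_1)-B(\di_2))\nabla\phi_2,\nabla\Phi\big)+\big((B(\nabla\phi_1)-B(\nabla\phi_2))\di_2,\de\big).
\]
With $P=|\nabla\phi_1|+|\nabla\phi_2|$ we therefore get
\[
(\mu_1-\mu_2,\Phi)+(\hh_1-\hh_2,\de)\ge\eps\|\nabla\Phi\|^2+\kappa\|\nabla\de\|^2-CK\|P\de\|\|\nabla\Phi\|-CK\big(\|\Phi\|^2+\|\de\|^2\big).
\]
By \eqref{FB} with $\eta=cK^{-2}$, we have $CK^2\|P\de\|^2\le\frac\kappa2\|\nabla\de\|^2+C\cR\|\de\|^2$. Since $\|\Phi\|^2\le\|\Phi\|_*\|\nabla\Phi\|$, it follows that
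\begin{equation}\label{semi}
(\mu_1-\mu_2,\Phi)+(\hh_1-\hh_2,\de)\ge c\big(\|\nabla\Phi\|^2+\|\de\|_{H^1}^2\big)-C\cR\cH .
\end{equation}
Testing the differences of \eqref{wpd} by $\cN\Phi$ and $\de$ gives
\[
\frac12\dt\big(\|\Phi\|_*^2+\|\de\|^2\big)+(\mu_1-\mu_2,\Phi)+(\hh_1-\hh_2,\de)=(\Phi\uu_1+\phi_2\UU,\nabla\cN\Phi)-((\UU\cdot\nabla)\di_2,\de).
\]
The first term on the right is at most $(\|\uu_1\|_3\|\Phi\|_6+\|\UU\|)\|\Phi\|_*\le C(\cR\cZ\cH)^{1/2}$.

\smallskip\noindent
\textbf{Step 2: Velocity.} The field $\WW=\St^{-1}\UU$ belongs to $V_N$. By \eqref{wu} and \eqref{stress},
\[
\frac12\dt\|\nabla\WW\|^2+(\nu(\phi_1)D\UU,D\WW)=\big(\uu_1\otimes\UU+\UU\otimes\uu_2+\Sigma_1-\Sigma_2-(\nu(\phi_1)-\nu(\phi_2))D\uu_2,\nabla\WW\big).
\]
We have $|\Sigma_1-\Sigma_2|\le Cb(|\nabla\Phi|+|\nabla\de|+b|\de|)$. Adding the two identities and using \eqref{visc} and \eqref{semi}, we reach
\begin{equation}\label{master}
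\dt\cH+c\cZ\le C\cR\cH+C(T_1+T_2),
\end{equation}
where
\[
T_1=\int_\Omega b|\UU|\big(|\nabla\WW|+|\pi|+|\de|\big)+b|\nabla\WW|\big(|\nabla\Phi|+|\nabla\de|+b|\de|\big)\dd x,\qquad T_2=\int_\Omega|\Phi||\nabla\uu_2||\nabla\WW|\dd x .
\]

\noindent
\textbf{Step 3: Conclusion.} Let $\theta>0$ be small and fixed. As $\frac1{2n}+\frac1q=\frac12$, \eqref{GN} and \eqref{press} yield
\[
T_1\le C\|b\|_{2n}\cH^{1/4}\cZ^{3/4}+C\|b\|_{2n}^2\cH^{1/2}\cZ^{1/2}\le\theta\cZ+C\|b\|_{2n}^4\cH .
\]
By \eqref{H2}, $\|b\|_6^2\le C\cR$ in both dimensions. If $n=3$, then
\[
T_2\le\|\Phi\|_6\|\nabla\uu_2\|\|\nabla\WW\|_3\le\theta\cZ+C\|\nabla\uu_2\|^4\cH,
\]
and (b) follows.

If $n=2$, then \eqref{GN}, the energy bound and \eqref{H2} give
\[
\|b\|_4^4\le C\sum_i\big(\|\nabla\uu_i\|^2+K^8\|\phi_i\|_{H^2}^2+\|\di_i\|_{H^2}^2\big)\le C\cR .
\]
For $r\ge4$ we use \eqref{Tru} and interpolate $\nabla\WW$ between $L^2$ and $L^4$:
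\[
T_2\le\|\Phi\|_r\|\nabla\uu_2\|\|\nabla\WW\|_{2r/(r-2)}\le\theta\cZ+Cr\cD_2\cH^{1-2/r}\|\UU\|^{4/r},
\]
with $C$ independent of $r$. We may assume $\cH>0$. Since $\|\UU\|\le C$, the choice $r=4\ln(e+1/\cH)$ bounds the last term by $C\cD_2\cH\ln(e+1/\cH)$. By Young's inequality that term is also at most $\theta\cZ+(Cr\cD_2)^{r/(r-2)}\cH$. For $r=4\ln(e+\cD_2)$ this does not exceed $\theta\cZ+C\cD_2\cH\ln(e+\cD_2)$. This proves (a).

If $N<\infty$, then $\|\UU\|_\infty+\|\nabla\WW\|_\infty\le C_N\cH^{1/2}$. Hence
\[
T_1+T_2\le C_N(\|b\|+\|\nabla\uu_2\|)\cH^{1/2}\cZ^{1/2}+C_N\|b\|_4^2\cH\le\theta\cZ+C_N\cR\cH,
\]
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR} - Uniqueness]
Let $n=2$, and let two weak solutions have the same datum. Then $\cH$ is continuous on $[0,\infty)$ and vanishes at $0$. By Proposition \ref{stab}(a), $\dt\cH\le C\cR\cH\ln(e+1/\cH)$, and $\cR\in L^1(0,T)$ for all $T$ by \eqref{Gint}. Osgood's lemma gives $\cH\equiv0$.
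\end{proof}

\section{Global strong solutions and regularity in two dimensions}

We compare a solution with its time translates. The first two lemmas hold for $n=2,3$. For an $N$-solution let
\[
Y(t)=\limsup_{\tau\downarrow0}\tau^{-2}\|X(t+\tau)-X(t)\|_{\mathbb H}^2,\qquad Z=\|\partial_t\uu\|^2+\|\nabla\partial_t\phi\|^2+\|\partial_t\di\|_{H^1}^2 .
\]
For a.e.\ $t$ we have $Y=\|\partial_tX\|_{\mathbb H}^2$. Testing \eqref{wu}--\eqref{wpd} by $\uu,\mu,\hh$ and adding, we get
\begin{equation}\label{ident}
\cD=-\langle\partial_t\uu,\uu\rangle-\langle\partial_t\phi,\mu\rangle-(\partial_t\di,\hh)\le CY^{1/2}\cD^{1/2}.
\end{equation}
Together with \eqref{Yup}, this shows that
\begin{equation}\label{DY}
c\cD\le Y\le C(\Gamma(K)+\cD)\cD\qquad\text{for a.e.\ }t .
\end{equation}

\begin{lemma}\label{high}
Let $N<\infty$, and let $s\ge0$ be such that $K(s)$ and $Y(s)$ are finite. Then $\cD$ is locally bounded on $[s,\infty)$, and for $t>s$
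\begin{equation}\label{YZ}
Y(t)+c\int_s^tZ\le Y(s)\exp\Big(C\int_s^t\cM_n\Big),\qquad \cM_2=(1+\cD)\ln(e+\cD),\quad \cM_3=(1+\cD)^2,
\end{equation}
where $C$ depends on $K(s)$ but not on $N$. If the datum is regular, then $Y(0)$ is bounded, uniformly for large $N$, along the sequence $X_N$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{stab} to $X_1=X(\cdot+\tau)$ and $X_2=X$. Gronwall's lemma gives
\begin{equation}\label{transl}
\cH(t)+c\int_s^t\cZ\le\cH(s)\exp\int_s^t\cM .
\end{equation}
Divide by $\tau^2$ and let $\tau\to0$. Choice (c) shows that $Y$, and hence $\cD$, is locally bounded on $[s,\infty)$, and that $Z$ is locally integrable there. In particular $\cD(\cdot+\tau)\to\cD$ in $L^2(s,t)$. Choices (a) and (b) then give \eqref{YZ}.

Let the datum be regular and $N\ge\|\di_0\|_\infty$. The constant function $X_2=(P_N\uu_0,\phi_0,\di_0)$ satisfies \eqref{mu}--\eqref{h} with some $\mu_0\in H^1$, $\hh_0\in L^2$. It solves \eqref{wu}--\eqref{wpd} up to a constant forcing term. The estimate leading to \eqref{Yup} bounds the $\mathbb H$ norm of this term by a constant $C_0$ independent of $N$. With $X_1=X_N$, the proof of Proposition \ref{stab}(c) gives $\dt\cH\le C_N\cR\cH+2C_0\cH^{1/2}$ and $\cH(0)=0$. Hence $\cH(\tau)\le C_0^2\tau^2\exp(C_N\int_0^\tau\cR)$, and $Y(0)\le C_0^2$.
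\end{proof}

\begin{lemma}\label{tostrong}
Let $N\in\{0,\infty\}$. If $K$ and $\cD$ are essentially bounded on an interval $I$ and $Z\in L^1_\ul(I)$, then the $N$-solution is strong on $I$.
\end{lemma}

\begin{proof}
By \eqref{fest}, \eqref{H2} and \eqref{wpd}, only $\uu\in L^2_\ul(I;H^2)$ and $\hh\in L^2_\ul(I;H^1)$ remain to be shown. Let $N=\infty$ and fix $t$. Since $\|\hh\|_3\le\|\partial_t\di\|_3+\|\uu\|_6\|\nabla\di\|_6$, the field $\vg=-\partial_t\uu-\phi\nabla\mu+(\nabla\di)^T\hh$ satisfies $\|\vg\|^2\le C(1+Z)$. The velocity $\uu(t)$ is the unique solution $\ww\in V$ of the coercive linear problem
\[
(\nu(\phi)D\ww,D\vv)+((\uu\cdot\nabla)\ww,\vv)=(\vg,\vv)\qquad\forall\,\vv\in V .
\]
Its Galerkin approximations $\ww_j\in V_j$ converge to $\uu(t)$ in $V$. Taking $\vv=\St\ww_j$ and using Lemma \ref{stokes}, we obtain
\[
\frac{\nu_*}2\|\St\ww_j\|^2\le\|\vg\|\|\St\ww_j\|+C\big(\|\nabla\phi\|_{2n}+\|\uu\|_{2n}\big)\|\nabla\ww_j\|^{1/2}\|\St\ww_j\|^{3/2}.
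\]
Hence $\|\uu\|_{H^2}^2\le C(1+Z)$, which is trivial for $N=0$. Finally, $\|\hh\|_{H^1}\le\|\partial_t\di\|_{H^1}+C\|\uu\|_{H^2}\|\di\|_{H^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MR} - Strong solutions and energy equality]
Let $n=2$. By uniqueness, the weak solution is the limit of the $X_N$. Fix $\sigma\in(0,1]$. The constants below depend on $\sigma$ but not on $N$.

\smallskip\noindent
\textbf{Step 1: Uniform bounds.} For $X_N$ and $s\ge\sigma/2$ with $Y(s)<\infty$, \eqref{YZ} and \eqref{DY} give
\[
\ln(e+Y(t))\le\ln(e+Y(s))+C\int_s^t(1+\cD)\ln(e+Y).
\]
By Gronwall's lemma, $\ln(e+Y)\le C\ln(e+Y(s))$ on $[s,s+2]$. For each $t\ge\sigma$ there is $s\in(t-\sigma/2,t)$ at which \eqref{DY} holds and $\cD(s)\le C$. Thus $Y$ and $\cD$ are bounded on $[\sigma,\infty)$. Using this with $\sigma/2$ in place of $\sigma$, and averaging \eqref{YZ} in $s$, we find
\[
\int_t^{t+1}Z\le C\int_{t-\sigma/2}^t\cD\quad(t\ge\sigma),\qquad\text{hence}\qquad\int_\sigma^\infty Z\le C .
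\]
For regular data Lemma \ref{high} allows us to start from $s=0$ as well, so the bounds hold on $(0,\infty)$. They pass to the limit $N\to\infty$. By Lemma \ref{tostrong} the solution is strong, and $\partial_t\phi\in L^2(\sigma,\infty;H^1)$. Since $\hh\in L^2_\ul(\sigma,\infty;L^p)$ and $\nabla\phi\in L^\infty(\sigma,\infty;L^p)$ for all $p<\infty$, elliptic regularity in \eqref{h} gives $\di\in L^2_\ul(\sigma,\infty;W^{2,p})$.

\smallskip\noindent
\textbf{Step 2: Separation.} We use an argument known for the Cahn--Hilliard equation (cf.\ \cite{GP,MZ}). By \eqref{fest} and \eqref{Tru}, $\|F'(\phi)\|_p\le C\sqrt p$ for all $p\ge2$ and a.e.\ $t\ge\sigma$. Hence all exponential moments of $F'(\phi)$ are bounded. As $|F'(s)|\ge-\frac\Theta2\ln(1-|s|)$, we get $\int_\Omega(1-|\phi|)^{-5}\le C$. Moreover, $\phi$ is bounded in $H^2\subset C^{1/2}(\overline\Omega)$. If $1-|\phi(x_0,t)|\le\varrho\le1$, then $1-|\phi|\le C\varrho$ on $\Omega\cap B_{\varrho^2}(x_0)$, a set of measure at least $c\varrho^4$. Thus $\varrho^{-1}\le C$. This completes the proof of \eqref{extra}, with $\sigma=0$ for regular data.

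\smallskip\noindent
\textbf{Step 3: Energy equality.} For $t>0$, \eqref{strong} and the separation justify the chain rule, and \eqref{ident} becomes $\dt\Et(X)=-\cD$. By \eqref{EI} with $s=0$ and lower semicontinuity, $\Et(X(t))\to\Et(X(0))$ as $t\to0$. So the equality extends to $s=0$.
\end{proof}

\section{Regularity and uniqueness in three dimensions}

Throughout this section $n=3$.

\begin{lemma}\label{serrin}
If a weak solution has $\di_0\in W^{1,6}$ and $\uu\in L^4(0,T;L^6)$, then $\nabla\phi,\nabla\di\in L^4(0,T;L^6)$.
\end{lemma}

\begin{proof}
Here $K$ is constant, and the constants may depend on $T$ and on the solution. We have
\begin{equation}\label{heat}
\partial_t\di-\kappa\Delta\di=\GG-(\uu\cdot\nabla)\di,\qquad |\GG|\le C(1+|\nabla\phi|^2).
\end{equation}

\noindent
\textbf{Step 1: Mean oscillation of $\di$.} For $t\in[0,T]$ and small $\theta>0$, let $t_0=(t-\theta)_+$. By Duhamel's formula $\di(t)=I_0+I_1-I_2$, where $I_0=e^{\kappa(t-t_0)\Delta}\di(t_0)$ and $I_1,I_2$ come from the two terms on the right of \eqref{heat}.

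By (R2), $\|I_0\|_{C^{1/2}}\le C\theta^{-1/4}$. Indeed, we interpolate between $L^\infty$ and $W^{1,\infty}$ if $t_0>0$, and use $W^{1,6}\subset C^{1/2}$ if $t_0=0$. By \eqref{kato}, H\"older's inequality and $\nabla\mu\in L^2(0,T;L^2)$,
\[
\|I_1\|_\infty\le C\big(\theta^{1/(4\Lambda)}+\theta^{1/12}\big).
\]
Since $(\uu\cdot\nabla)\di=\diver(\di\otimes\uu)$ and $\uu\in V$, duality and (R2) give
\[
\|I_2\|_6\le C\int_{t_0}^t(t-s)^{-1/2}\|\uu(s)\|_6\dd s\le C\theta^{1/4}\|\uu\|_{L^4(t_0,t;L^6)}.
\]
Hence the mean oscillation of $\di(t)$ on $\Omega\cap B_\rho(x)$ is at most
\[
C\rho^{1/2}\theta^{-1/4}+\big(1+\rho^{-1/2}\theta^{1/4}\big)\,o(1),
\]
where $o(1)\to0$ as $\theta\to0$, uniformly in $x$, $t$ and $\rho$. Take $\theta=L^4\rho^2$, and let first $\rho\to0$ and then $L\to\infty$. We conclude that the mean oscillation of $\di(t)$, and hence that of $A(\di(t))$, tends to zero with $\rho$ uniformly in $x$ and $t$.

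\smallskip\noindent
\textbf{Step 2: The gradients.} By Step 1, (R1) applies with a constant independent of $t$. Using \eqref{fest},
\[
\|\nabla\phi\|_6^4\le C\|f\|^4\le C(1+\|\nabla\mu\|^2)\in L^1(0,T).
\]
In particular $\GG\in L^2(0,T;L^3)$. Consider the affine map
\[
\vv\longmapsto e^{\kappa t\Delta}\di_0+\int_0^te^{\kappa(t-s)\Delta}\big(\GG-(\uu\cdot\nabla)\vv\big)(s)\dd s .
\]
By (R2), $\|e^{s\Delta}g\|_{W^{1,6}}\le Cs^{-3/4}\|g\|_3$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|s|^{-3/4}$ maps $L^2(\R)$ into $L^4(\R)$. So the map acts on $L^4(0,T;W^{1,6})$, and its linear part, restricted to a subinterval $J$, has norm at most $C\|\uu\|_{L^4(J;L^6)}$. Applying the contraction principle on finitely many consecutive subintervals, we find a fixed point $\vv$. It solves the linear equation \eqref{heat}, with $\uu$ and $\GG$ given, and $\vv(0)=\di_0$. The $L^2$ energy estimate for the difference gives $\vv=\di$.
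\end{proof}

\begin{proof}[Proof of Theorem \ref{MR3}]
(i) Let $\di_0\in W^{1,6}$, and let two weak solutions with the same datum have velocities in $L^4(0,T;V)$. By Lemma \ref{serrin}, the function $\cM$ in Proposition \ref{stab}(b) belongs to $L^1(0,T)$. Uniqueness follows from Gronwall's lemma.

For regularity, let $\di_0$ be general. Choose $s\in(0,\sigma)$ with $\di(s)\in H^2$ and $Y(s)<\infty$, and apply Lemma \ref{serrin} from time $s$. With choice (b), the exponential in \eqref{transl} is bounded uniformly for $s<t<T-\tau$. Hence $Y$ and $\cD$ are bounded on $(s,T)$, and $Z\in L^1(s,T)$. Lemma \ref{tostrong} concludes.

\smallskip
(ii) Let $X$ be the limit of the $X_N$. Suppose that $K(s)+Y(s)\le C$ for $X_N$ at some time $s$, and set $I(t)=\int_s^t\cD_N^2$. By \eqref{DY} and \eqref{YZ}, $\cD_N\le C_1e^{C_1I}$ a.e.\ on $(s,s+2)$, with $C_1$ independent of $N$ and $s$. Thus
\begin{equation}\label{ode}
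I'\le C_1^2e^{2C_1I}\qquad\text{and}\qquad I'\le C_1\cD_Ne^{C_1I}.
\end{equation}
For regular data take $s=0$. The first inequality bounds $I$, and hence $\cD_N$ and $\int Z$, on an interval $(0,T_0)$ independent of $N$.

Next, $\Et(X(\cdot))$ is essentially nonincreasing and bounded below, and $\Et(X_N(t))\to\Et(X(t))$ for a.e.\ $t$. By \eqref{EI} for $X_N$, given $\varrho\in(0,1)$ there is $a_0\ge1$ such that
\[
\limsup_{N\to\infty}\int_a^{a+2}\cD_N<\varrho\qquad\text{for all }a\ge a_0 .
\]
For such $a$ and large $N$, choose $s\in(a,a+1)$ at which \eqref{DY} holds and $\cD_N(s)\le1$. Then $K(s)+Y(s)\le C$, independently of $a$, $N$ and $\varrho$. The second inequality in \eqref{ode} gives $1-e^{-C_1I(a+2)}\le C_1^2\varrho$. If $\varrho<1/(2C_1^2)$, this bounds $I(a+2)$, and therefore $\cD_N$ and $\int Z$ on $(a+1,a+2)$, uniformly in $a$. In both cases we let $N\to\infty$ and apply Lemma \ref{tostrong}.

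\smallskip
(iii) Existence is Proposition \ref{gal} with $N=0$. Uniqueness follows from Proposition \ref{stab}(c) and \eqref{Gint}. With choice (c), \eqref{transl} gives $Y(t)+\int_s^tZ\le CY(s)$ for $s<t\le s+2$. By \eqref{DY}, every interval of length $\sigma/2$ contains a time $s$ with $Y(s)\le C(\sigma)$. Hence $\cD$ is bounded on $(\sigma,\infty)$ and $Z\in L^1_\ul(\sigma,\infty)$, and Lemma \ref{tostrong} applies.
\end{proof}

\appendix
\section{Two estimates for a linear conormal problem}

In this appendix $A=A(\di)$ and $K\ge2+\|\di\|_\infty$, so that $\eps I\le A\le CK^2I$. Both results are classical in their qualitative form. We need their dependence on $K$.

\begin{lemma}\label{holder}
There are $R_0=R_0(\Omega)\in(0,1]$ and a nondecreasing function $\lambda=\lambda(K)\ge K$, equal to $CK$ if $n=2$, with the following property. If $\phi\in H^1$ solves \eqref{lin} with $f\in L^6$ and $|\phi|\le1$, then $\phi\in C(\overline\Omega)$ and
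\[
|\phi(x)-\phi(y)|\le\lambda\Big(\frac{|x-y|}R\Big)^{1/\lambda}+CR^{3/2}\|f\|_6\qquad\text{whenever }|x-y|\le R\le R_0 .
\]
\end{lemma}

\begin{proof}
Near $\partial\Omega$ we flatten the boundary and reflect $\phi$ evenly. The result solves an equation of the same form, with a symmetric measurable matrix whose ellipticity bounds change by factors depending only on $\Omega$. The estimate is trivial for $|x-y|\ge cR$ if $\lambda$ is large. So it suffices to bound $\osc_{B_r}\phi$, for $r\le R/4$, for a solution in a Euclidean ball $B_R$.

Let $\psi$ solve $\diver(A\nabla\psi)=0$ in $B_R$ with $\psi-\phi\in H^1_0(B_R)$. Then $|\psi|\le1$. By \cite[Theorem 8.16]{GT} and scaling,
\[
\|\phi-\psi\|_{L^\infty(B_R)}\le CR^{2-n/6}\|f\|_6\le CR^{3/2}\|f\|_6,
\]
where $C$ involves only the lower ellipticity bound. It remains to prove that $\osc_{B_r}\psi\le\lambda(r/R)^{1/\lambda}$. For $n=3$ this is the De Giorgi--Nash theorem \cite[Theorem 8.22]{GT}.

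Let $n=2$ and $G(\rho)=\int_{B_\rho}A\nabla\psi\cdot\nabla\psi$. Caccioppoli's inequality gives $G(R/2)\le CK^2$. Let $\chi$ be a cutoff between $B_\rho$ and $B_{2\rho}$, and let $a$ be the mean of $\psi$ on $B_{2\rho}\setminus B_\rho$. Test the equation by $\chi(\psi-a)$. The Cauchy--Schwarz inequality for the form $A$ and the Poincar\'e inequality on the annulus give
\[
G(\rho)\le\big(G(2\rho)-G(\rho)\big)^{1/2}\,\frac{CK}\rho\,\|\psi-a\|_{L^2(B_{2\rho}\setminus B_\rho)}\le C_0K\big(G(2\rho)-G(\rho)\big).
\]
Thus $G(\rho)\le\frac{C_0K}{1+C_0K}G(2\rho)$, and by iteration $G(2r)\le CK^2(r/R)^{c/K}$. Integrating in polar coordinates, we find $\rho\in(r,2r)$ with $(\osc_{\partial B_\rho}\psi)^2\le CG(2r)$. By the maximum principle, $\osc_{B_r}\psi\le CK(r/R)^{c/(2K)}$. This is the claim with $\lambda=CK$.
\end{proof}

\begin{lemma}\label{linH2}
Let $\di\in H^2$, and let $\phi\in W^{1,4}$ solve \eqref{lin} with $f\in L^2$. Then $\phi\in H^2$ and
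\[
\|\phi\|_{H^2}\le CK^4S,\qquad S=\|f\|+\|\phi\|_{H^1}+\big\||\nabla\di||\nabla\phi|\big\| .
\]
\end{lemma}

\begin{proof}
In a chart that flattens the boundary, $\phi$ solves a conormal problem on a half ball, with right-hand side $\tilde f$ and a matrix $\tilde A$ such that $cI\le\tilde A\le CK^2I$ and $|\nabla\tilde A|\le CK^2(1+|\nabla\di|)$. Let $\chi$ be a cutoff and let $\partial_i^\tau$, $i<n$, be a tangential difference quotient. Testing by $-\partial_i^{-\tau}(\chi^2\partial_i^\tau\phi)$ and using Young's inequality, we obtain
\[
\|\chi\nabla\partial_i^\tau\phi\|\le C\big(\|\tilde f\|+K\|\nabla\phi\|+\|(\partial_i^\tau\tilde A)\nabla\phi\|_{L^2({\rm supp}\,\chi)}\big).
\]
Since $\partial_i^\tau\tilde A\to\partial_i\tilde A$ in $L^4$ and $\nabla\phi\in L^4$, we get $\|\chi\nabla\partial_i\phi\|\le CK^2S$ for $i<n$.

On a smaller half ball, the tangential derivatives of the flux $\vg=\tilde A\nabla\phi$ are therefore bounded in $L^2$ by $CK^4S$. The same holds for $\partial_ng_n=-\tilde f-\sum_{i<n}\partial_ig_i$. The identity $\tilde A_{nn}\partial_n\phi=g_n-\sum_{i<n}\tilde A_{ni}\partial_i\phi$ then shows that $\partial_n^2\phi\in L^2$, with the same bound. In the interior, and on the torus, the difference quotient argument applies in every direction. A finite covering completes the proof.
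\end{proof}

\end{document}
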